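\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title[The function spaces which define BMO]{A classification of the function spaces which define BMO}
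\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quasi-Banach function space $X$ over $\R^n$ put
$$
\nrm{f}_{\BMO_X^*}:=\sup_Q\,\inf_c\,\frac{\nrm{(f-c)\chi_Q}_X}{\nrm{\chi_Q}_X}.
$$
We determine all $X$ for which $\BMO_X^*=\BMO$. There are exactly two possibilities: either $X$ satisfies an $A_\infty$-type condition on $\R^n$, or $n\ge2$ and $X$ satisfies the same condition on the sphere $\R^n\cup\{\infty\}$. For $X=L^1(w)$ this gives the converse of the Muckenhoupt--Wheeden theorem on weighted $\BMO$, with no doubling assumption. The proof rests on a characterization of the same identity for arbitrary families of norms, which need not be attached to cubes. We also answer questions of Lerner, Lorist and Ombrosi. In particular, the embedding $\BMO_X^*\hookrightarrow\BMO$ forces $X$ to be doubling if and only if $n=1$.
\end{abstract}

\maketitle

\section{Introduction}
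A locally integrable function $f\colon\R^n\to\R$ has bounded mean oscillation if
$$
\nrm{f}_{\BMO}:=\sup_Q\frac1{|Q|}\int_Q|f-\ip{f}_Q|<\infty,
$$
where $Q$ runs over all cubes and $\ip{f}_Q$ is the mean of $f$ on $Q$. The choice of the $L^1$-average in this definition is to a large extent immaterial. It can be replaced by any $L^p$-average, $0<p<\infty$, by the theorems of John--Nirenberg \cite{JN61} and John--Str\"omberg \cite{J65,S79}. Muckenhoupt and Wheeden \cite{MW76} showed that one can also average with respect to any $A_\infty$ weight. Our aim is to find all norms which can take its place.

Let $X$ be a quasi-Banach function space over $\R^n$ which contains the characteristic functions of cubes. Set $\nrm{f}_{X_Q}:=\nrm{f\chi_Q}_X/\nrm{\chi_Q}_X$ and
$$
\nrm{f}_{\BMO_X}:=\sup_Q\nrm{f-\ip{f}_Q}_{X_Q},\qquad
\nrm{f}_{\BMO_X^*}:=\sup_Q\inf_c\nrm{f-c}_{X_Q}.
$$
The second seminorm is the intrinsic one, since it involves no Lebesgue averages. For $X=L^1(w)$ it defines the usual $\BMO$ space of the measure $w\,dx$. An embedding of such spaces will always mean an inequality between the seminorms, and an identity will mean their equivalence.

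Sufficient conditions for these spaces to coincide with $\BMO$ were obtained in \cite{CPR22,HT19,H12,INS19,OPRR20}, among other works. A unified treatment is due to Lerner, Lorist and Ombrosi \cite{LLO}, who proved that $\BMO\hookrightarrow\BMO_X$ if and only if
\begin{equation}\label{eq:flat}
\nrm{f}_{X_Q}\lesssim\nrm{f}_{\exp L(Q)}
\end{equation}
uniformly in $Q$. For $X=L^1(w)$ this is the $A_\infty$ condition. The necessity of \eqref{eq:flat} depends on the presence of the mean $\ip f_Q$. For $\BMO_X^*$ only sufficient conditions are given in \cite{LLO}, for either embedding (see also \cite{HS26}). The authors asked for necessary conditions, and suggested that $\BMO_X^*\hookrightarrow\BMO$ should force $X$ to be \emph{doubling}, that is, $\nrm{\chi_{2Q}}_X\lesssim\nrm{\chi_Q}_X$.

Our main result is a complete description of the spaces with $\BMO_X^*=\BMO$. Write $\ell_Q$ and $x_Q$ for the side length and the midpoint of $Q$, and $|x|$ for the maximum norm of $x\in\R^n$. Call a cube $Q$ \emph{admissible} if $\ell_Q\le1$ or $0\notin3Q$. For $R\ge1$ put
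$$D_R:=\{x\in\R^n:\max(1,|x|)\ge R\}.$$

\begin{theorem}\label{thm:main}
Let $X$ be a quasi-Banach function space over $\R^n$ containing the characteristic functions of cubes. Then $\BMO_X^*=\BMO$ if and only if one of the following two conditions holds.
\begin{itemize}
\item[\textup{(E)}] The estimate \eqref{eq:flat} holds uniformly for all cubes.
\item[\textup{(S)}] We have $n\ge2$ and $\chi_{\R^n}\in X$, the estimate \eqref{eq:flat} holds uniformly for all admissible cubes, and for some $\gamma>0$
\begin{equation}\label{eq:decay}
\nrm{\chi_{D_{tR}}}_X\lesssim t^{-\gamma}\nrm{\chi_{D_R}}_X,\qquad t,R\ge1.
\end{equation}
\end{itemize}
In case \textup{(E)} the space $X$ is doubling, $\chi_{\R^n}\notin X$ and $\BMO_X=\BMO$. In case \textup{(S)} it is not doubling and $\log|x|\notin\BMO_X$.
\end{theorem}

Condition (S) is condition (E) on the sphere $\R^n\cup\{\infty\}$, see Remark~\ref{rem:sphere}. That such spaces occur reflects the classical invariance of $\BMO$ under stereographic projection \cite{RR75}. The theorem says that there are no others. For weights it reads as follows.

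\begin{cor}\label{cor:weights}
Let $0<p<\infty$ and let $w>0$ be locally integrable. Then
$$
\nrm f_{\BMO}\simeq\sup_Q\inf_c\Big(\frac1{w(Q)}\int_Q|f-c|^pw\Big)^{1/p}
$$
for all $f$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $w\in A_\infty$;
\item $n\ge2$, $w\in L^1(\R^n)$, and for some $\gamma>0$
$$
\frac{w(E)}{w(Q)}\lesssim\Big(\frac{|E|}{|Q|}\Big)^{\gamma},\qquad \frac{w(D_{tR})}{w(D_R)}\lesssim t^{-\gamma}
$$
for all admissible $Q$, all measurable $E\subset Q$ and all $t,R\ge1$.
\end{enumerate}
\end{cor}

For $n=1$ this is essentially Jones' theorem on homeomorphisms of the line \cite{J83}. For $n\ge2$ it appears to be new.

The first step towards Theorem~\ref{thm:main} is a characterization which does not assume that the norms come from one space, or that they are indexed by cubes. A \emph{normalized family} $X=\{X_\al\}$ is any collection of quasi-Banach function spaces over measurable sets $S_\al\subset\R^n$, with $\nrm{\chi_{S_\al}}_{X_\al}=1$ and a common constant in the quasi-triangle inequality. We put
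$$
\nrm f_{\BMO_X^*}:=\sup_\al\inf_c\nrm{f-c}_{X_\al},\qquad \nu_\al(E):=\nrm{\chi_{E\cap S_\al}}_{X_\al}.
$$
To a cube $P$ we associate the probability measure
$$
d\om_P(x):=c_n\,\frac{\ell_P^n}{(\ell_P+|x-x_P|)^{2n}}\,dx.
$$
Finally, we say that $\al$ is \emph{$\delta$-mixed} for a set $E$ if both $\nu_\al(E)$ and $\nu_\al(\R^n\setminus E)$ are at least $\delta$.

\begin{theorem}\label{thm:fam}
Let $X=\{X_\al\}$ be a normalized family.
\begin{enumerate}[(i)]
\item\label{fam1} We have $\BMO\hookrightarrow\BMO_X^*$ if and only if there are cubes $P_\al$ such that, uniformly in $\al$,
\begin{equation}\label{eq:centre}
\nrm f_{X_\al}\lesssim\nrm f_{\exp L(\om_{P_\al})}.
\end{equation}
\item\label{fam2} Let $P_\al$ be such cubes. Then $\BMO_X^*=\BMO$ if and only if there is $\delta\in(0,1)$ such that, for every cube $R$ and every measurable set $E$ with $\frac14|R|\le|E\cap R|\le\frac34|R|$,
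\begin{equation}\label{eq:mix}
\Big|\bigcup\big\{P_\al:\ \al\text{ is $\delta$-mixed for }E,\ P_\al\subset\delta^{-1}R\big\}\Big|\ge\delta|R|.
\end{equation}
\end{enumerate}
\end{theorem}

For a family indexed by cubes, \eqref{eq:centre} with $P_Q=Q$ is the same as \eqref{eq:flat}. So this choice characterizes the double identity $\BMO=\BMO_X=\BMO_X^*$, which was left open in \cite{LLO}. The theorem also applies to $\BMO$ over general bases of sets and to composition operators, see Subsection~\ref{sub:entropy}. Conditions on pairs of sets, related in spirit to \eqref{eq:mix}, occur in \cite{CSS10,G01}.

Our third result settles the doubling conjecture in \cite[Question 6.3]{LLO}, and \cite[Question 6.4]{LLO} for spaces over the line.

\begin{theorem}\label{thm:line}
Let $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item\label{line1} If $n=1$ and $\BMO_X^*\hookrightarrow\BMO$, then $X$ is doubling.
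\item\label{line2} If $n=1$, or if $X$ is doubling, then $\BMO_X^*\hookrightarrow\BMO$ if and only if $\BMO_X=\BMO_X^*$.
\end{enumerate}
For $n\ge2$, a space satisfying \textup{(S)} has $\BMO_X^*\hookrightarrow\BMO$, but is not doubling and has $\BMO_X\ne\BMO_X^*$.
\end{theorem}

We also construct a weight for which $\BMO_{L^1(w)}\not\subset\BMO$. This answers \cite[Question 6.1]{LLO}.

The main difficulty is the necessity in Theorem~\ref{thm:main}, because without doubling there is no general method of producing functions in $\BMO_X^*$. Theorem~\ref{thm:fam} attaches to each cube $Q$ a centre $P_Q$, on which the norm of $X_Q$ essentially lives. We use the centres to show that
$$
F(x):=\log\min\big\{\nrm{\chi_\Gamma}_X:\Gamma\text{ is an orthant with vertex }x\big\}
$$
oscillates boundedly in the sense of $X$, so that its truncations lie in $\BMO$. If a cube is much larger than its centre, we enlarge it step by step. The $\BMO$ estimate for $F$ shows that its norm would blow up within a bounded region, unless the centres come to rest on a cube carrying a fixed portion of $\nrm{\chi_{\R^n}}_X$. This leads to (S).

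\bigskip
The plan of the paper is the following.
\begin{itemize}
\item Section~\ref{sec:prelim} collects preliminaries, and Theorem~\ref{thm:fam} is proved in Section~\ref{sec:fam}.
\item Section~\ref{sec:nec} contains the proof of Theorem~\ref{thm:line} and of the necessity in Theorem~\ref{thm:main}. The sufficiency is proved in Section~\ref{sec:suf}.
\item Examples are given in Section~\ref{sec:ex}, and the remaining problems are listed in Section~\ref{sec:open}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Cubes and BMO}
Cubes are closed and have sides parallel to the axes, and $Q(x,s)$ is the cube with midpoint $x$ and side $s$. Functions are measurable and real-valued unless stated otherwise. We put $\nrm f_{\BMO}=\infty$ if $f$ is not locally integrable, and $M$ denotes the Hardy--Littlewood maximal operator. We use freely that $\BMO$ is stable under maxima and minima, that $\nrm{\log(a+|x|)}_{\BMO}\lesssim1$ for $a\ge0$, and that
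\begin{equation}\label{eq:avg}
|\ip f_P-\ip f_Q|\lesssim\log(e\ell_Q/\ell_P)\,\nrm f_{\BMO},\qquad P\subset Q.
\end{equation}

Say that $f$ \emph{spreads by $L$} on a cube $R$ if, for some $a\in\R$, each of the sets $\{f\le a\}$ and $\{f\ge a+L\}$ occupies at least a quarter of $R$. In that case $\nrm f_{\BMO}\ge L/4$. Suppose that $f$ does not spread by $L$ on $R$, and let $a$ be the least number for which $\{f\le a\}$ occupies at least a quarter of $R$. Then $a\le f<a+L$ on more than half of $R$. So the John--Str\"omberg theorem \cite{J65,S79} gives the following.

\begin{prop}\label{prop:JS}
If $f$ spreads by $L$ on no cube, then $\nrm f_{\BMO}\lesssim L$.
\end{prop}

We also need the theorem of Coifman and Rochberg \cite{CR80}.

\begin{prop}\label{prop:CR}
If $0\ne h\in L^1(\R^n)$, then $\nrm{\log Mh}_{\BMO}\lesssim1$.
\end{prop}

For a probability measure $\om$ let $\nrm f_{\exp L(\om)}$ be the infimum of all $\la>0$ with $\int e^{|f|/\la}d\om\le2$. We write $\exp L(Q)$ when $\om$ is the normalized Lebesgue measure on $Q$. Note that
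\begin{equation}\label{eq:char}
\nrm{\chi_E}_{\exp L(\om)}=\frac1{\log(1+1/\om(E))}.
\end{equation}
The density of $\om_P$ is at most $C/|P|$, and it is comparable to $1/|P|$ on $P$. Moreover, for $t,h>0$,
\begin{equation}\label{eq:om}
\om_P(\{|x-x_P|\ge t\ell_P\})\lesssim t^{-n},\qquad \om_P(\{a\le x_i\le a+h\})\lesssim h/\ell_P.
\end{equation}
Applying the John--Nirenberg inequality and \eqref{eq:avg} on the cubes $2^kP$, and summing over $k$, we obtain
\begin{equation}\label{eq:JN}
\nrm{f-\ip f_P}_{\exp L(\om_P)}\lesssim\nrm f_{\BMO}.
\end{equation}

\subsection{Quasi-Banach function spaces}
A quasi-Banach function space over a measurable set $S\subset\R^n$ is an order ideal $X$ of measurable functions on $S$, containing a positive function, with a quasi-norm that is monotone and has the Fatou property. The latter means that $\nrm{f_k}_X\uparrow\nrm f_X$ whenever $0\le f_k\uparrow f$ a.e., where $\nrm f_X=\infty$ for $f\notin X$. A function on $\R^n$ is identified with its restriction to $S$. We denote by $\kappa\ge1$ the constant in the inequality $\nrm{f+g}_X\le\kappa(\nrm f_X+\nrm g_X)$. By the Aoki--Rolewicz theorem \cite{KPR84} and the Fatou property, there is $r=r(\kappa)\in(0,1]$ such that
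\begin{equation}\label{eq:AR}
\Big\|\sum_k|f_k|\Big\|_X^r\lesssim\sum_k\nrm{f_k}_X^r.
\end{equation}
Implicit constants may depend on $n$, on $\kappa$ and on the constants in the hypotheses in force.

When $X$ is as in Theorem~\ref{thm:main}, we write
$$m(E):=\nrm{\chi_E}_X\in[0,\infty]$$
and call this number the \emph{mass} of $E$. It is positive if $|E|>0$.

The following cut-off lemma is well known for $X=L^1$.

\begin{lemma}\label{lem:cut}
Let $X$ be doubling, let $Q$ be a cube, and let $\chi_Q\le\varphi\le\chi_{2Q}$ have Lipschitz constant $2/\ell_Q$. Then
$$\nrm{f\varphi}_{\BMO_X^*}\lesssim\nrm f_{\BMO_X^*}+\nrm f_{X_{3Q}}.$$
\end{lemma}

\begin{proof}
Assume that the right-hand side is less than $1$. Choose constants $c_P$ with $\nrm{f-c_P}_{X_P}\le1$ and $c_{3Q}=0$. By doubling, $|c_P-c_{P'}|\lesssim1$ if $P\subset P'$ and $\ell_{P'}\le2\ell_P$. Hence $|c_P|\lesssim\log(3e\ell_Q/\ell_P)$ for $P\subset3Q$.

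Only cubes $P$ meeting $2Q$ need to be considered. If $\ell_P\le\ell_Q/2$, then $P\subset3Q$ and
$$\nrm{f\varphi-c_P\varphi(x_P)}_{X_P}\lesssim1+|c_P|\,\ell_P/\ell_Q\lesssim1.$$
Otherwise $m(3Q)\lesssim m(P)$, and so $\nrm{f\varphi}_{X_P}\lesssim\nrm f_{X_{3Q}}\le1$.
\end{proof}

\section{Main results for families}\label{sec:fam}
\subsection{The embedding \texorpdfstring{$\BMO\hookrightarrow\BMO_X^*$}{BMO -> BMOX*}}
This embedding can be studied one space at a time. Let $Y$ be a quasi-Banach function space over $S$ with $\nrm{\chi_S}_Y=1$, and put $\nu(E):=\nrm{\chi_{E\cap S}}_Y$. The next notion is a coarse analogue of the conformal barycentre of Douady and Earle \cite{DE86}.

\begin{definition}
A cube $P$ is a \emph{$\theta$-centre} of $Y$ if $\nu(P)\ge\theta$ and $\nu(\R^n\setminus3P)\ge\theta$.
\end{definition}

\begin{lemma}\label{lem:centre}
There is $\theta_0=\theta_0(n,\kappa)>0$ such that every $Y$ has a $\theta_0$-centre.
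\end{lemma}

\begin{proof}
Take $\theta_0\le1/(2\kappa)$ so small that any union of $6^n$ sets with $\nu<\theta_0$ has $\nu<1/(2\kappa)$. By the Fatou property there is a cube $P_0$ with $\nu(P_0)\ge\theta_0$.

Suppose that $\nu(P_k)\ge\theta_0$ and that $P_k$ is not a $\theta_0$-centre. Then $\nu(\R^n\setminus3P_k)<\theta_0$, so $\nu(3P_k)\ge1/(2\kappa)$. Divide $3P_k$ into $6^n$ equal cubes. One of them, $P_{k+1}$, satisfies $\nu(P_{k+1})\ge\theta_0$, and its side is half that of $P_k$.

If this process never stops, the cubes $3P_k$ shrink to a point. Then the complement of every neighbourhood of that point has $\nu<\theta_0$. The Fatou property gives $1=\nu(\R^n)\le\theta_0$, which is absurd.
\end{proof}

The first part of Theorem~\ref{thm:fam} is contained in the following result.

\begin{theorem}\label{thm:one}
The following statements are equivalent, and each constant controls the others in terms of $n$ and $\kappa$.
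\begin{enumerate}[(i)]
\item\label{one1} $\inf_c\nrm{f-c}_Y\le C_1\nrm f_{\BMO}$ for all $f$.
\item\label{one2} There is a cube $P$ with $\nrm{f-\ip f_P}_Y\le C_2\nrm f_{\BMO}$ for all $f\in\BMO$.
\item\label{one3} There is a cube $P$ with $\nrm f_Y\le C_3\nrm f_{\exp L(\om_P)}$ for all $f$.
\end{enumerate}
If \ref{one1} holds, then \ref{one2} and \ref{one3} hold for every $\theta$-centre $P$, with constants depending also on $\theta$.
\end{theorem}

\begin{proof}
For \ref{one1}$\Rightarrow$\ref{one2} let $P$ be a $\theta$-centre, and let $\nrm f_{\BMO}\le1$ and $\ip f_P=0$. Take $\varphi$ as in Lemma~\ref{lem:cut} for the cube $P$. That lemma, with $X=L^1$, gives $\nrm{f\varphi}_{\BMO}\lesssim1$. So there are constants $c,c'$ with
$$\nrm{f-c}_Y+\nrm{f\varphi-c'}_Y\lesssim1.$$
Since $f\varphi$ vanishes outside $3P$, we have $|c'|\lesssim1/\theta$. Therefore $\nrm{f\chi_P}_Y\le\nrm{f\varphi}_Y\lesssim1/\theta$, and
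$$\theta|c|\le\nrm{c\chi_P}_Y\lesssim\nrm{f-c}_Y+\nrm{f\chi_P}_Y\lesssim1/\theta.$$
Hence $\nrm f_Y\lesssim\theta^{-2}$. By Lemma~\ref{lem:centre} we may take $\theta=\theta_0$.

For \ref{one2}$\Rightarrow$\ref{one3} we adapt an argument from \cite{LLO}. Let $u$ be the density of $\om_P$ and suppose that $h:=e^{|f|}u$ has integral at most $2$. The function $g:=\log Mh-\log u$ satisfies $g\ge|f|$ a.e., and $\nrm g_{\BMO}\lesssim1$ by Proposition~\ref{prop:CR}. The inequalities of Jensen and Kolmogorov give
$$0\le\ip g_P\le C+2\log\big\langle(|P|\,Mh)^{1/2}\big\rangle_P\lesssim1.$$
Thus $\nrm f_Y\le\nrm g_Y\lesssim\nrm{g-\ip g_P}_Y+\ip g_P\lesssim1$.

Finally, \ref{one3}$\Rightarrow$\ref{one1} follows from \eqref{eq:JN}.
\end{proof}

\subsection{The embedding \texorpdfstring{$\BMO_X^*\hookrightarrow\BMO$}{BMOX* -> BMO}}
The opposite embedding depends only on the norms of characteristic functions. In the sequel we will use it in the form \ref{low2} below.

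\begin{prop}\label{prop:low}
For a normalized family $X$ the following statements are equivalent.
\begin{enumerate}[(i)]
\item\label{low1} $\BMO_X^*\hookrightarrow\BMO$.
\item\label{low2} There is $\e\in(0,1)$ with the following property. If for every $\al$ there is a set $G$ with $\nu_\al(\R^n\setminus G)\le\e$ and $\sup_Gf-\inf_Gf\le1$, then $\nrm f_{\BMO}\lesssim1$.
\item\label{low3} There is an integer $N$ with the following property. If $R$ is a cube and $E_0\supset\dots\supset E_N$ are measurable sets with $|R\setminus E_0|\ge\frac14|R|$ and $|R\cap E_N|\ge\frac14|R|$, then for some $\al$ and some $1\le k\le N$
$$\nu_\al(E_k)\ge1/N,\qquad\nu_\al(\R^n\setminus E_{k-1})\ge1/N.$$
\end{enumerate}
\end{prop}

\begin{proof}
Assume \ref{low1} with constant $C\ge1$, and put $L=9\kappa C$ and $\e=1/L$. Let $f$ be as in \ref{low2}. For each $a$ the function $g=\min\{(f-a)_+,L\}$ satisfies $\nrm g_{\BMO_X^*}\le\kappa(1+L\e)=2\kappa$. Hence $\nrm g_{\BMO}<L/4$. So $f$ spreads by $L$ on no cube, and \ref{low2} follows from Proposition~\ref{prop:JS}.

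Assume \ref{low2}, and suppose that \ref{low3} fails for some $N\ge2\kappa/\e$ and some $R,E_0,\dots,E_N$. Put $f=\sum_{j=0}^N\chi_{E_j}$, $E_{-1}=\R^n$ and $E_{N+1}=\emptyset$. Given $\al$, let $k\le N$ be the largest index with $\nu_\al(E_k)\ge1/N$, or $k=0$ if there is no such index in $\{0,\dots,N\}$. Then $G=E_{k-1}\setminus E_{k+1}$ satisfies $\nu_\al(\R^n\setminus G)\le2\kappa/N$, and $f\in\{k,k+1\}$ on $G$. So $\nrm f_{\BMO}\lesssim1$. Since $f$ spreads by $N$ on $R$, this is impossible for large $N$.

Assume \ref{low3} and let $\nrm f_{\BMO_X^*}<1$. If $f$ spreads by $4N^2$ on $R$, at the level $a$, apply \ref{low3} to $E_k=\{f>a+3Nk\}$. For the resulting $\al$ and $k$, a constant $c$ with $\nrm{f-c}_{X_\al}<1$ must satisfy both $c>a+3Nk-N$ and $c<a+3N(k-1)+N$. This is a contradiction, and Proposition~\ref{prop:JS} gives \ref{low1}.
\end{proof}

\subsection{The identity \texorpdfstring{$\BMO_X^*=\BMO$}{BMOX* = BMO}}
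Once \eqref{eq:centre} is known, the chain of sets in Proposition~\ref{prop:low} can be replaced by a single set. Recall that an arbitrary union of cubes is Lebesgue measurable.

\begin{proof}[Proof of Theorem~\ref{thm:fam}\ref{fam2}]
Assume \eqref{eq:mix}. Let $\nrm f_{\BMO_X^*}<1$ and choose $c_\al$ with $\nrm{f-c_\al}_{X_\al}\le1$. The set $G_\al=\{|f-c_\al|\le2\kappa\}$ satisfies $\nu_\al(G_\al)\ge1/(2\kappa)$. By \eqref{eq:centre} and \eqref{eq:char} we get $\om_{P_\al}(G_\al)\gtrsim1$. So, by \eqref{eq:om}, there is a constant $K$ such that
\begin{equation}\label{eq:dens}
|G_\al\cap KP_\al|\gtrsim|P_\al|.
\end{equation}

Suppose that $f$ spreads by $L$ on $R$, at the level $a$. For $a<t<a+L$ the condition \eqref{eq:mix} applies to $E=\{f>t\}$. If $\al$ is $\delta$-mixed for this set, then $|c_\al-t|\le1/\delta$. If also $P_\al\subset\delta^{-1}R$, then $G_\al\cap KP_\al$ lies in
$$W_t:=\{x\in K\delta^{-1}R:|f(x)-t|\le\delta^{-1}+2\kappa\}.$$
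By \eqref{eq:dens}, $M\chi_{W_t}\gtrsim1$ on the union in \eqref{eq:mix}. The weak type $(1,1)$ of $M$ gives $\delta|R|\lesssim|W_t|$. Integrating over $t$, we obtain
$$L\delta|R|\lesssim(\delta^{-1}+2\kappa)\,|K\delta^{-1}R|.$$
So $L\lesssim1$, and $\nrm f_{\BMO}\lesssim1$ by Proposition~\ref{prop:JS}.

Conversely, suppose that \eqref{eq:mix} fails for a small $\delta$ and some $R$ and $E$. Let $\Omega$ be the union in \eqref{eq:mix}, so that $|\Omega|<\delta|R|$. Put $L=\frac12\log(1/\delta)$ and
$$J(x):=\Big(\min\Big\{\log\frac1{M\chi_\Omega(x)},\ L-\log^+\frac{|x-x_R|}{\ell_R}\Big\}\Big)_+,$$
where the first entry is omitted if $\Omega=\emptyset$. Then $0\le J\le L$, the function $J$ is supported in $2\delta^{-1/2}R$, and $\nrm J_{\BMO}\lesssim1$ by Proposition~\ref{prop:CR}. By \eqref{eq:centre} and \eqref{eq:JN},
\begin{equation}\label{eq:J}
\nrm{J-\ip J_{P_\al}}_{X_\al}\lesssim1.
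\end{equation}

We claim that $g=J\chi_E$ satisfies $\nrm g_{\BMO_X^*}\lesssim1$. If $\nu_\al(E)<\delta$, then $\nrm g_{X_\al}\le L\delta\le1$. If $\nu_\al(\R^n\setminus E)<\delta$, then $\nrm{g-J}_{X_\al}\le1$ and we use \eqref{eq:J}.

Now let $\al$ be $\delta$-mixed. Since $0\le g\le J$, by \eqref{eq:J} it suffices to show that $\ip J_{P_\al}\lesssim1$. If $P_\al\subset\delta^{-1}R$, then $P_\al\subset\Omega$ and $J=0$ on $P_\al$. Otherwise either $P_\al$ misses the support of $J$, or $\ell_{P_\al}\ge\ell_R/(4\delta)$. In the latter case $\ip J_{P_\al}\lesssim L\delta^{n/2}\lesssim1$. This proves the claim.

On the other hand, $|\{M\chi_\Omega>\delta^{1/2}\}|\le|R|/8$ for small $\delta$. So $g=L$ on at least an eighth of $R$, while $g=0$ on $R\setminus E$. Thus $\nrm g_{\BMO}\ge L/8$. If this happens for arbitrarily small $\delta$, then $\BMO_X^*\not\hookrightarrow\BMO$.
\end{proof}

\section{Necessary conditions}\label{sec:nec}
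In this section and the next, $X$ is a single space as in Theorem~\ref{thm:main}. The results of Section~\ref{sec:fam} will be applied to the family $\{X_Q\}$.

\subsection{The doubling condition}
\begin{proof}[Proof of Theorem~\ref{thm:line}]
For \ref{line1} fix an interval $I$ with midpoint $x_0$ and put
$$f(x):=\log\max\{m(I),\,m([x_0,x])\},$$
where $[x_0,x]$ is the segment between $x_0$ and $x$. This function is monotone on each side of $x_0$. Let $J$ be an interval, and let $c=f(t)$ be the maximum of $f$ on $J$. For $k\ge\log(2\kappa)$ put $B=\{x\in J:f(x)\le c-k\}$.

Suppose that there is a point $x\in B$. Then $e^c=m([x_0,t])$ and $[x_0,t]\subset[x_0,x]\cup J$. Hence $e^c\le\kappa(e^{c-k}+m(J))$, which gives $m(J)\ge e^c/(2\kappa)$. By the Fatou property, the part of $B$ on either side of $x_0$ has mass at most $e^{c-k}$. So
$$m(B)\le4\kappa^2e^{-k}m(J).$$
For a large fixed $k$, Proposition~\ref{prop:low}\ref{low2} applies to $f/k$, and so $\nrm f_{\BMO}\lesssim1$.

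Now $f=\log m(I)$ on $I$, while $f\ge\log m([x_0,x_0+|I|])$ on the interval $[x_0+|I|,x_0+2|I|]$. Therefore $m([x_0,x_0+|I|])\lesssim m(I)$. The same holds to the left of $x_0$, and so $m(2I)\lesssim m(I)$.

For \ref{line2}, the identity $\BMO_X=\BMO_X^*$ implies the embedding by \cite[Theorem 1.2]{LLO}. Conversely, assume the embedding. By \ref{line1}, $X$ is doubling in either case. Let $\nrm f_{\BMO_X^*}<1$ and fix $Q$. After subtracting a constant we have $\nrm f_{X_{3Q}}\le1$, and so $\nrm f_{X_Q}\lesssim1$. By Lemma~\ref{lem:cut} and the embedding, $\nrm{f\varphi}_{\BMO}\lesssim1$. Since $f\varphi$ equals $f$ on $Q$ and vanishes on $3Q\setminus2Q$, we get $|\ip f_Q|\lesssim1$. Hence $\nrm{f-\ip f_Q}_{X_Q}\lesssim1$.

The last assertion of the theorem is part of Theorem~\ref{thm:main}, and is proved in Section~\ref{sec:suf}.
\end{proof}

\subsection{Centres of boxes}
For the rest of this section we assume that $\BMO\hookrightarrow\BMO_X^*$.

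By a \emph{box} we mean a cube, or a product of $n$ closed unbounded intervals. Orthants, coordinate half-spaces and $\R^n$ are boxes. Each box $S$ is the union of an increasing sequence of cubes, which can be chosen to contain any given cube in $S$.

If $m(S)<\infty$, a $\theta$-centre of $S$ is a cube $P$ such that
$$m(S\cap P)\ge\theta m(S),\qquad m(S\setminus3P)\ge\theta m(S).$$
By Lemma~\ref{lem:centre} we can fix a $\theta_0$-centre $P_S$ for every such box. If $Q$ is a cube, then $P_Q$ meets $Q$ and $Q\not\subset3P_Q$, so $\ell_{P_Q}\le\ell_Q$.

The second part of the next lemma says that the mass cannot grow at a place which is negligible as seen from the centre.

\begin{lemma}\label{lem:box}
Let $S$ be a box with $m(S)<\infty$, and let $P$ be a $\theta$-centre of $S$.
\begin{enumerate}[(i)]
\item\label{box1} We have $\nrm{f\chi_S}_X\le C_\theta\,m(S)\nrm f_{\exp L(\om_P)}$. In particular,
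\begin{equation}\label{eq:small}
m(E)\le\frac{C_\theta\,m(S)}{\log(1+1/\om_P(E))},\qquad E\subset S.
\end{equation}
\item\label{box2} There is $\eta_\theta>0$ such that every box $S'\supset S$ with $\om_P(S'\setminus S)\le\eta_\theta$ satisfies $m(S')\le4\kappa\,m(S)$. Consequently $P$ is a $\theta/(4\kappa)$-centre of $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cube, \ref{box1} is Theorem~\ref{thm:one}. In general, exhaust $S$ by an increasing sequence of cubes. By the Fatou property, every sufficiently large cube $Q$ of the sequence satisfies
\begin{equation}\label{eq:half}
m(Q\cap P)\ge\tfrac\theta2m(S),\qquad m(Q\setminus3P)\ge\tfrac\theta2m(S).
\end{equation}
So $P$ is a $\theta/2$-centre of these cubes, and \ref{box1} follows by passing to the limit.

For \ref{box2} fix a cube $Q\subset S$ satisfying \eqref{eq:half}. It is enough to show that $m(Q')\le4\kappa\,m(S)$ for every cube $Q'$ with $Q\subset Q'\subset S'$. By \eqref{eq:small} for $Q'$, subsets of $Q'$ of small measure have small mass. So there are cubes $Q=Q_0\subset\dots\subset Q_N=Q'$ with $m(Q_i\setminus Q_{i-1})\le m(S)$ for all $i$.

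Suppose that $m(Q_i)>4\kappa\,m(S)$ for some $i$, and take the first such $i$. Then $m(Q_i)\le5\kappa^2m(S)$, so $P$ is a $\theta/(10\kappa^2)$-centre of $Q_i$. If $\eta_\theta$ is small enough, \eqref{eq:small} gives $m(Q_i\setminus S)\le m(S)$. Hence $m(Q_i)\le2\kappa\,m(S)$, a contradiction.
\end{proof}

If $\ell_{P_Q}\ge\e\ell_Q$, then the density of $\om_{P_Q}$ is at most $C\e^{-n}/|Q|$. So Lemma~\ref{lem:box}\ref{box1} shows that
\begin{equation}\label{eq:flatcrit}
\ell_{P_Q}\ge\e\ell_Q\quad\Longrightarrow\quad\nrm f_{X_Q}\le C_\e\nrm f_{\exp L(Q)}.
\end{equation}
It remains to understand the cubes which are much larger than their centres.

\subsection{The lightest orthant}
For $\sigma\in\{-1,1\}^n$ let
$$\Gamma_\sigma(x):=\{y\in\R^n:\sigma_i(y_i-x_i)\ge0\text{ for all }i\},$$
and define
$$F(x):=\log\min_\sigma m(\Gamma_\sigma(x))\in(-\infty,\infty].$$
By the Fatou property, the functions $x\mapsto m(\Gamma_\sigma(x))$ and $F$ are lower semicontinuous. The function $F$ is a relative of the minimal function of Cruz-Uribe and Neugebauer \cite{CN95}. We first show that each point has a scale below which $F$ does not grow, and on which its value is realized.

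\begin{lemma}\label{lem:scale}
There are constants $C_0$ and $K_0$ such that for every $z$ with $F(z)<\infty$ one can find $\rho>0$ with
$$
F(y)\le F(z)+C_0\quad\text{for }|y-z|\le\rho,\qquad m(Q(z,K_0\rho))\ge\theta_0e^{F(z)}.
$$
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_\sigma(z)$ attain the minimum, and let $P=P_\Gamma$. We claim that $|z-x_P|\le K\ell_P$ for a large constant $K$.

If not, then $|z_i-(x_P)_i|>K\ell_P$ for some $i$. Let $\Gamma'$ be the mirror image of $\Gamma$ in the hyperplane $\{y_i=z_i\}$. Since $P$ meets $\Gamma$, the point $x_P$ lies on the same side of this hyperplane as $\Gamma$. So $\om_P(\Gamma')\lesssim K^{-n}$. The set $\Gamma\cup\Gamma'$ is a box. Applying Lemma~\ref{lem:box}\ref{box2} and then \eqref{eq:small}, we get $m(\Gamma')\lesssim m(\Gamma)/\log K$. For large $K$ this contradicts the minimality of $\Gamma$.

Put $\rho=c\ell_P$ and $\Gamma''=\Gamma_\sigma(z-\rho\sigma)$. The set $\Gamma''\setminus\Gamma$ lies in $n$ slabs of width $\rho$. For a small constant $c$, \eqref{eq:om} and Lemma~\ref{lem:box}\ref{box2} give $m(\Gamma'')\le4\kappa\,m(\Gamma)$. Since $\Gamma_\sigma(y)\subset\Gamma''$ for $|y-z|\le\rho$, the first assertion holds with $C_0=\log(4\kappa)$. The second holds with $K_0=(2K+1)/c$, because $P\subset Q(z,K_0\rho)$ and $m(P)\ge\theta_0m(\Gamma)$.
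\end{proof}

\begin{lemma}\label{lem:tight}
For every $\e\in(0,1)$ there is $C_\e$ with the following property. Every cube $Q$ has a measurable subset $G$ such that $m(Q\setminus G)\le\e\,m(Q)$ and
$$\log m(Q)-C_\e\le F(x)\le F(y)+C_\e,\qquad x,y\in G.$$
\end{lemma}

\begin{proof}
Multiplying the quasi-norm by a constant, we may assume that $m(Q)=1$. Let $P=P_Q$. Call a set \emph{negligible} if its mass is at most $\e'$, where $\e'$ is so small that a union of $2^{n+1}+2$ negligible sets has mass at most $\e$. The parameters $K,h,N,\eta,\tau$ below are chosen in this order, independently of $Q$.

By \eqref{eq:om} and \eqref{eq:small}, the set $Q\setminus KP$ is negligible for large $K$. Likewise $\{x\in Q:\dist(x,\partial Q)<h\ell_P\}$ is negligible for small $h$. What remains of $Q$ after removing these two sets is a convex set $V$.

Fix $\sigma$ and let $U_\sigma=\{x\in V:m(\Gamma_\sigma(x))<\eta\}$. Divide $KP$ into $N^n$ equal cells. The cells are arranged in at most $nN^{n-1}$ diagonals in the direction $\sigma$. On each diagonal, mark the first cell that meets $U_\sigma$. The marked cells have total measure at most $n|KP|/N$, so by \eqref{eq:small} their union meets $Q$ in a negligible set if $N$ is large. Every later cell on the same diagonal lies in $\Gamma_\sigma(x)$ for some $x\in U_\sigma$, and so has mass less than $\eta$. By \eqref{eq:AR}, the union of these later cells is negligible if $\eta$ is small. Thus $U_\sigma$ is covered by two negligible sets.

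Put $G=V\setminus\bigcup_\sigma U_\sigma$. Then $m(Q\setminus G)\le\e$, and $F\ge\log\eta$ on $G$.

We claim that for small $\tau>0$ the following holds. If $z,z'\in V$, $|z-z'|\le\tau\ell_P$ and $\la\ge\log\eta$, then
\begin{equation}\label{eq:step}
F(z)\le\la\quad\Longrightarrow\quad F(z')\le\la+C_0.
\end{equation}
Suppose that this fails. By lower semicontinuity there is a last point $u$ of the segment from $z$ to $z'$ with $F(u)\le\la$, and $u\ne z'$. Let $\rho$ be given by Lemma~\ref{lem:scale} at $u$. Since $F>\la$ at points arbitrarily close to $u$, we have $F(u)>\la-C_0$. Since $F(z')>F(u)+C_0$, we have $\rho<\tau\ell_P$. So the cube $q=Q(u,K_0\tau\ell_P)$ satisfies
$$m(q)\ge\theta_0e^{-C_0}\eta.$$
On the other hand, $u\in V$, so $q\subset Q$ if $K_0\tau\le h$. Also $\om_P(q)\lesssim(K_0\tau)^n$. For small $\tau$ this contradicts \eqref{eq:small}, and \eqref{eq:step} is proved.

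Now let $x,y\in G$ with $F(y)<\infty$. The segment from $y$ to $x$ lies in $V$, and $|x-y|\le K\ell_P$. Applying \eqref{eq:step} $\lceil K/\tau\rceil$ times, starting from $\la=F(y)$, gives $F(x)\le F(y)+\lceil K/\tau\rceil C_0$.
\end{proof}

\subsection{Proof of the necessity in Theorem~\ref{thm:main}}
We now assume both embeddings. For $\la\in\R$ put $F_\la=\min(F,\la)$. Lemma~\ref{lem:tight} and Proposition~\ref{prop:low}\ref{low2} give
\begin{equation}\label{eq:Fbmo}
\sup_\la\nrm{F_\la}_{\BMO}\lesssim1.
\end{equation}
By Theorem~\ref{thm:one}\ref{one2}, it follows that $\nrm{F_\la-\ip{F_\la}_{P_Q}}_{X_Q}\lesssim1$. By Lemma~\ref{lem:tight} with $\e=1/(2\kappa)$, we have $F\ge\log m(Q)-C$ on a subset of $Q$ of mass at least $m(Q)/(2\kappa)$. Hence
\begin{equation}\label{eq:Flow}
\ip{F_\la}_{P_Q}\ge\log m(Q)-C,\qquad\la\ge\log m(Q).
\end{equation}

The next proposition is the core of the proof. Put $\theta_1=\theta_0/(8\kappa)$.

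\begin{prop}\label{prop:sink}
For every $\eta>0$ there is $\e>0$ with the following property. If a cube $Q$ satisfies $\ell_{P_Q}\le\e\ell_Q$, then $m(\R^n)<\infty$, and there is a cube $P$ meeting $2Q$ with
$$\ell_P\le\eta\ell_Q,\qquad m(P)\ge\theta_1m(\R^n).$$
\end{prop}

\begin{proof}
We choose coordinates so that $Q=[0,\ell]^n$ and all coordinates of $x_{P_Q}$ are at most $\ell/2$. Put $\Gamma=[0,\infty)^n$ and $\Gamma^*=[3\ell/4,\infty)^n$. Both $\Gamma\setminus Q$ and $\Gamma^*$ are at distance at least $\ell/4$ from $x_{P_Q}$, so their $\om_{P_Q}$-measure is $O(\e^n)$. For small $\e$, Lemma~\ref{lem:box} gives first $m(\Gamma)\le4\kappa\,m(Q)$, and then $m(\Gamma^*)\lesssim m(Q)/\log(1/\e)$. Therefore
\begin{equation}\label{eq:Fup}
F\le\log m(Q)-A\quad\text{on }Q^*:=[3\ell/4,\ell]^n,
\end{equation}
where $A=\log\log(1/\e)-C$ tends to infinity as $\e\to0$.

Fix $K\ge1$ so large that $\om_P(\R^n\setminus KP)\le\eta_{\theta_0/2}$ for all cubes $P$. We define concentric cubes $Q_j$ by
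$$Q_0=Q,\qquad\ell_{Q_{j+1}}=\ell_{Q_j}+2K\rho_j,$$
where $\rho_j$ is the side of $P_j:=P_{Q_j}$. Since $P_j$ meets $Q_j$, we have $KP_j\subset Q_{j+1}$. We stop at the first $j$ with $m(Q_{j+1})\le2m(Q_j)$.

Suppose that the process has not stopped before step $j$, and that $Q_j\subset2Q$. Then $m(Q_j)\ge2^jm(Q)$, and both $P_j$ and $Q^*$ lie in $6Q$. Take $\la=\log m(2Q)$. By \eqref{eq:Flow}, \eqref{eq:Fup}, \eqref{eq:Fbmo} and \eqref{eq:avg},
$$A+j\log2-C\le\ip{F_\la}_{P_j}-\ip{F_\la}_{Q^*}\le C\log(6e\ell/\rho_j).$$
In other words,
\begin{equation}\label{eq:rho}
\rho_j\le C\ell\,e^{-c(A+j)}.
\end{equation}
If $A$ is large, the sum of the right-hand sides over all $j\ge0$ is at most $\ell/(2K)$. So, by induction, all the cubes $Q_j$ that we construct lie in $2Q$, and \eqref{eq:rho} holds at each step. Since $m(2Q)<\infty$, the process must stop.

At the final step, $P_j$ is a $\theta_0/2$-centre of $Q_{j+1}$, and $KP_j\subset Q_{j+1}$. Lemma~\ref{lem:box}\ref{box2} with $S'=\R^n$ gives
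$$m(\R^n)\le4\kappa\,m(Q_{j+1})\le8\kappa\,m(Q_j)\le m(P_j)/\theta_1.$$
By \eqref{eq:rho}, the cube $P=P_j$ has all the required properties if $\e$ is small.
\end{proof}

Suppose now that (E) fails. We have to prove (S). By \eqref{eq:flatcrit} and Proposition~\ref{prop:sink}, $m(\R^n)<\infty$. Applying \eqref{eq:small} to the box $\R^n$, we see that $m(D_R)\to0$ as $R\to\infty$. Thus $m([R,2R]^n)\to0$, whereas $m([-R,4R]^n)\ge m([0,1]^n)$ for $R\ge1$. So $X$ is not doubling, and $n\ge2$ by Theorem~\ref{thm:line}\ref{line1}.

Next we prove \eqref{eq:flat} for admissible cubes. By \eqref{eq:small} for $\R^n$, there is $R_0\ge1$ such that every cube $P$ with $m(P)\ge\theta_1m(\R^n)$ has $\ell_P\ge1/R_0$ and meets $\{|x|\le R_0\}$. Let $\e$ correspond to $\eta=1/(4R_0^2)$ in Proposition~\ref{prop:sink}. If $\ell_{P_Q}\le\e\ell_Q$, then the cube $P$ given there shows that
$$\ell_Q\ge4R_0,\qquad|x_Q|\le\ell_Q+\ell_P+R_0\le\tfrac32\ell_Q.$$
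So such a cube $Q$ is not admissible. By \eqref{eq:flatcrit}, the estimate \eqref{eq:flat} holds uniformly for admissible cubes.

It remains to prove \eqref{eq:decay}. For $R>1$ the set $D_R$ is the union of the $2n$ half-spaces $\{\pm x_i\ge R\}$. Let $H$ be one of them and let $P=P_H$. We claim that for large $R$
\begin{equation}\label{eq:PH}
\ell_P+|x_P|\lesssim R.
\end{equation}

If $\ell_P\ge KR$ with a large constant $K$, then the slab $\{|x_i|\le R\}$ has small $\om_P$-measure. Adjoin this slab to $H$. Lemma~\ref{lem:box}\ref{box2} then gives $m([-1,1]^n)\le4\kappa\,m(D_R)$, which is false for large $R$. So $\ell_P\le KR$.

If $|x_P|\ge K'R$ with $K'\ge4K$, choose a cube $Q$ of side $|x_P|/4$ with $P\cap H\subset Q\subset H$. This cube is admissible, so \eqref{eq:flat} and \eqref{eq:char} give
$$\theta_0m(H)\le m(P\cap H)\lesssim\frac{m(H)}{\log(1+K'/(4K))}.$$
This is false for large $K'$, and \eqref{eq:PH} follows.

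By \eqref{eq:PH}, \eqref{eq:om} and \eqref{eq:small}, we have $m(H\cap D_{tR})\lesssim m(D_R)/\log t$ for large $t$. Summing over the half-spaces, we find $t_0$ and $R_1$ such that $m(D_{t_0R})\le\frac12m(D_R)$ for $R\ge R_1$. Iteration gives \eqref{eq:decay} for $R\ge R_1$. The range $1\le R\le R_1$ only affects the constant, since $0<m(D_{R_1})\le m(D_1)<\infty$. \qed

\section{Sufficient conditions}\label{sec:suf}
Assume that (E) or (S) holds. In case (E) we declare all cubes to be admissible. In both cases, subcubes of admissible cubes are admissible. By \eqref{eq:flat} and \eqref{eq:char},
\begin{equation}\label{eq:loc}
m(E)\lesssim\frac{m(Q)}{\log(1+|Q|/|E|)},\qquad E\subset Q,\ Q\text{ admissible}.
\end{equation}

\begin{lemma}\label{lem:chain}
The following statements hold.
\begin{enumerate}[(i)]
\item\label{ch1} If $Q$ is admissible and $Q'\subset Q$ is a cube with $\ell_{Q'}\ge\tau\ell_Q$, then $m(Q)\le C_\tau m(Q')$.
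\item\label{ch2} Assume \textup{(S)}, and let $s>0$ and $K\ge2$. Let $\mathcal F$ be the family of admissible cubes of side $s$ with midpoints in $\{|x|\le Ks\}$. Any two cubes of $\mathcal F$ are joined by a chain of at most $C_K$ cubes of $\mathcal F$, in which consecutive cubes have a common subcube of side $s/2$. In particular, their masses are comparable with constants independent of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau$ is close to $1$, then $m(Q\setminus Q')\le m(Q)/(2\kappa)$ by \eqref{eq:loc}, and \ref{ch1} follows. In general we insert intermediate cubes between $Q'$ and $Q$.

In \ref{ch2} the midpoints fill the set $\{|x|\le Ks\}$ if $s\le1$, and the set $\{3s/2<|x|\le Ks\}$ if $s>1$. Since $n\ge2$, any two points of this set are joined in it by a curve of length $O(Ks)$. We place the midpoints of the chain along this curve, at distances at most $s/2$.
\end{proof}

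\begin{lemma}\label{lem:pole}
Assume \textup{(S)} and let $R\ge1$.
\begin{enumerate}[(i)]
\item\label{pole1} If $Q\subset\{|x|\le2R\}$ is a cube of side $R$, then $m(D_R)\lesssim m(Q)$.
\item\label{pole2} We have $\nrm{f\chi_{D_R}}_X\lesssim m(D_R)\nrm f_{\exp L(\om_{Q(0,R)})}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:decay} there is a constant $t$ with $m(D_R)\le2\kappa\,m(D_R\setminus D_{tR})$. Cubes of side $R/8$ that meet $D_R$ are admissible, and boundedly many of them cover $D_R\setminus D_{tR}$. The subcube of $Q$ of side $R/8$ at a vertex farthest from the origin is admissible as well. So \ref{pole1} follows from Lemma~\ref{lem:chain}\ref{ch2}.

For \ref{pole2} assume that $\int e^{|f|}d\om_{Q(0,R)}\le2$. Up to a null set, the set $A_k=D_{2^kR}\setminus D_{2^{k+1}R}$ is a union of at most $16^n$ admissible cubes $q$ of side $2^{k-2}R$. On each of them $\ip{e^{|f|}}_q\lesssim2^{kn}$, and so $\nrm f_{\exp L(q)}\lesssim k+1$. By \eqref{eq:flat} and \eqref{eq:decay},
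$$\nrm{f\chi_{A_k}}_X\lesssim(k+1)2^{-k\gamma}m(D_R).$$
We sum over $k\ge0$ using \eqref{eq:AR}.
\end{proof}

\begin{remark}\label{rem:sphere}
Under stereographic projection, and up to bounded dilations, the admissible cubes correspond to the caps that stay away from the pole, and the sets $D_R$ to the caps around the pole. On $D_R$ the measure $\om_{Q(0,R)}$ is comparable to the normalized spherical measure. So Lemma~\ref{lem:pole}\ref{pole2} is the estimate \eqref{eq:flat} for the caps around the pole. Conversely, testing that estimate on $\chi_{D_{tR}}$ and iterating gives \eqref{eq:decay}. In this sense (S) is (E) on the sphere.
\end{remark}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm:main}]
We verify the two conditions of Theorem~\ref{thm:fam}. For admissible $Q$, the estimate \eqref{eq:centre} holds with $P_Q=Q$. If $Q$ is not admissible, put $R=\max(1,\dist(0,Q))$, so that $R\le\ell_Q$. Then $Q\subset D_R$, and $Q$ contains a cube of side $R$ lying in $\{|x|\le2R\}$. By Lemma~\ref{lem:pole}, \eqref{eq:centre} holds with $P_Q=Q(0,R)$.

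Now let $R$ be a cube and $E$ a set with $\frac14|R|\le|E\cap R|\le\frac34|R|$. We prove \eqref{eq:mix} for a small constant $\delta$, using admissible cubes only.

If $R$ is admissible, let $\mathcal F=\{R\}$. Otherwise let $\mathcal F$ be the family in Lemma~\ref{lem:chain}\ref{ch2} with $s=\ell_R/32$ and $K=64$. Since $R\subset\{|x|\le2\ell_R\}$ in that case, the cubes of $\mathcal F$ lie in $8R$, and finitely many of them cover $R\cap\{|x|\ge2s\}$. So in both cases they cover $R$ up to a set of measure at most $|R|/8$.

If some $q\in\mathcal F$ is $\delta$-mixed for $E$, then \eqref{eq:mix} holds. Otherwise each $q\in\mathcal F$ satisfies
$$m(q\cap E)<\delta m(q)\qquad\text{or}\qquad m(q\setminus E)<\delta m(q).$$
Two cubes with a common subcube $q'$ of half their side cannot satisfy opposite alternatives. Indeed, Lemma~\ref{lem:chain}\ref{ch1} would then give $m(q')\lesssim\delta m(q')$. So the same alternative holds for all $q\in\mathcal F$. Replacing $E$ by its complement if necessary, we may assume that it is the second one.

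Fix $q\in\mathcal F$. For $x\in q\setminus E$ let $q=q_0\supset q_1\supset\dots$ be the dyadic subcubes of $q$ containing $x$. For a.e.\ such $x$ we have $|q_k\cap E|/|q_k|\to0$, and hence $m(q_k\cap E)/m(q_k)\to0$ by \eqref{eq:loc}. So there is a first $k\ge1$ with $m(q_k\setminus E)\ge\delta m(q_k)$. For this $k$,
$$m(q_k\setminus E)<\delta m(q_{k-1})\lesssim\delta m(q_k).$$
Therefore $m(q_k\cap E)\ge m(q_k)/(2\kappa)$, and $q_k$ is $\delta$-mixed. Thus the union in \eqref{eq:mix} has measure at least $|R\setminus E|-|R|/8\ge|R|/8$. This proves that $\BMO_X^*=\BMO$.

We finish with the last two assertions of the theorem. In case (E), the space $X$ is doubling by Lemma~\ref{lem:chain}\ref{ch1}, and \eqref{eq:loc} applied to large cubes gives $m(\R^n)=\infty$. Moreover, by \eqref{eq:flat} and the John--Nirenberg inequality,
$$\BMO\hookrightarrow\BMO_X\hookrightarrow\BMO_X^*=\BMO.$$
In case (S) we have $m(D_R)\to0$, which excludes doubling as in Section~\ref{sec:nec}. The function $f=\log|x|$ is non-positive on $[-1,1]^n$, and its mean on $Q=[-R,R]^n$ is $\log R-1/n$. So for $R\ge e$
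$$\nrm{f-\ip f_Q}_{X_Q}\ge(\log R-1)\,\frac{m([-1,1]^n)}{m(\R^n)},$$
and $f\notin\BMO_X$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Weighted \texorpdfstring{$L^p$}{Lp}-spaces}
\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Let $X=L^p(w)$. Consider either all cubes or all admissible cubes; both families are closed under passing to subcubes. If \eqref{eq:flat} holds on such a family, then \eqref{eq:char} shows that $w(E)\le\frac12w(Q)$ whenever $E\subset Q$ and $|E|/|Q|$ is small enough. The usual dyadic argument \cite{CF74} turns this into a reverse H\"older inequality on each cube of the family, and so into the estimate $w(E)/w(Q)\lesssim(|E|/|Q|)^\gamma$. Conversely, this estimate implies \eqref{eq:flat} by the layer cake formula. The corollary now follows from Theorem~\ref{thm:main}.
\end{proof}

For instance, let $w(x)=(1+|x|)^{-\beta}$ with $\beta\in\R$. Then $\BMO^*_{L^p(w)}=\BMO$ if and only if $\beta<n$ or $\beta>n\ge2$. The case $\beta=2n$ is comparable to the spherical measure.

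Next we answer \cite[Question 6.1]{LLO}, which asks whether the embedding $\BMO_X\hookrightarrow\BMO$ can fail. It fails already for a weighted $L^1$-space.

\begin{example}\label{ex:lac}
There is a weight $w$ such that $\BMO_{L^1(w)}\not\subset\BMO$.
\end{example}

\begin{proof}
It suffices to consider $n=1$, since in general one can take functions of $x_1$ only. For $j\in3\Z+1$ let $2^{v(j)}$ be the largest power of $2$ dividing $j$, and let $I_j=[j-\frac32,j+\frac32)$. Put
$$w:=\sum_{j\in3\Z+1}4^{v(j)}\chi_{I_j},\qquad f(x):=\sum_{k\ge1}\sin(2\pi x/2^k).$$
On $[0,2^N]$ the first $N$ terms of $f$ are orthogonal with mean zero, and the sum of the others is bounded by $2\pi$. So the $L^2$-oscillation of $f$ there is at least $\sqrt{N/2}-2\pi$, and $f\notin\BMO$.

We show that $\int_I|f-\ip f_I|\,w\lesssim w(I)$ for all intervals $I$. Since $f$ is Lipschitz, we may assume that $3\cdot2^N+3\le|I|<3\cdot2^{N+1}+3$ for some $N\ge1$. Then $I$ contains an interval $I_j$ with $v(j)\ge N$, so $w(I)\ge4^N$.

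For $k>N$, the $k$-th term of $f$ has oscillation $O(2^{N-k})$ on $I$. For $k\le N$ it has mean $O(2^{k-N})$ on $I$. On $I_j$ it is $O(2^{-k})$ if $k\le v(j)$, and it is always bounded by $1$. Hence
$$|f-\ip f_I|\le C+(N-v(j))_+\quad\text{on }I\cap I_j.$$
For $v<N$, the number of intervals $I_j$ meeting $I$ with $v(j)=v$ is $O(2^{N-v})$. Therefore
$$\int_I|f-\ip f_I|\,w\lesssim w(I)+\sum_{v<N}(N-v)2^{N-v}4^v\lesssim w(I).\qedhere$$
\end{proof}

\subsection{Families of probability measures}\label{sub:entropy}
For $L^1$-norms, condition \eqref{eq:centre} is a bound on relative entropy.

\begin{cor}
Let $\{\mu_\al\}$ be any family of absolutely continuous probability measures on $\R^n$. Then
$$\sup_\al\inf_c\int|f-c|\,d\mu_\al\lesssim\nrm f_{\BMO}$$
holds for all $f$ if and only if
$$\sup_\al\inf_P\int\log\frac{d\mu_\al}{d\om_P}\,d\mu_\al<\infty.$$
\end{cor}

\begin{proof}
Write $\mu=\mu_\al$ and $\om=\om_P$. By Jensen's inequality,
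$$\int|f|\,d\mu\le\int\log\frac{d\mu}{d\om}\,d\mu+\log\int e^{|f|}\,d\om,$$
so bounded entropy implies \eqref{eq:centre}. For the converse, test \eqref{eq:centre} on the function $\log(1+d\mu/d\om)$, whose norm in $\exp L(\om)$ is $1$. Now apply Theorem~\ref{thm:fam}\ref{fam1}.
\end{proof}

Taking for $\mu_\al$ the normalized Lebesgue measures on the members of a basis of sets, as in \cite{DG19}, this corollary and Theorem~\ref{thm:fam}\ref{fam2} describe all bases which define $\BMO$. Similarly, let $\Phi\colon\R^d\to\R^n$ be a measurable map under which null sets have null preimages, and let $\mu_Q$ be the image of the normalized measure on a cube $Q\subset\R^d$. The two results then decide when $f\mapsto f\circ\Phi$ is bounded on $\BMO$, and when it is an isomorphic embedding. A different criterion for boundedness is due to Gotoh \cite{G01}.

The stronger form of \cite[Question 6.2]{LLO} asks whether the embedding $\BMO\hookrightarrow\BMO_X$ implies $\BMO_X^*\hookrightarrow\BMO$. For a single space it does, by case (E) of Theorem~\ref{thm:main}. For families it does not, so condition \eqref{eq:mix} cannot be dropped.

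\begin{example}
The hyperplane $\{x_1=0\}$ divides a cube $Q$ into two parts, one of which may be empty. Let $w_Q=1$ on a part of maximal measure, and $w_Q=\min(1,1/\ell_Q)$ on the other part. Let $X_Q=L^1(Q,w_Q/w_Q(Q))$. Then $\nrm f_{X_Q}\le2\ip{|f|}_Q$, so $\BMO\hookrightarrow\BMO_X$.

The function $f(x)=\sgn(x_1)\log^+|x_1|$ is not in $\BMO$, but $|f|$ is. If $Q$ meets the hyperplane, then $|f|\le\log^+\ell_Q$ on $Q$. Taking $c=\pm\ip{|f|}_Q$, with the sign of $x_1$ on the larger part, we see that $f\in\BMO_X^*$.
\end{example}

\section{Open questions}\label{sec:open}
The identity $\BMO_X^*=\BMO$ and the embedding $\BMO\hookrightarrow\BMO_X^*$ now have explicit descriptions. For the opposite embedding on its own, Proposition~\ref{prop:low} is a complete criterion, but it is not easy to check.

\begin{que}
Is there a geometric description of the weights $w$ on $\R^n$, $n\ge2$, for which $\BMO^*_{L^1(w)}\hookrightarrow\BMO$?
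\end{que}

Theorem~\ref{thm:line}\ref{line2} does not extend to all spaces in higher dimensions, so the following case of \cite[Question 6.4]{LLO} remains.

\begin{que}
Which non-doubling spaces over $\R^n$, $n\ge2$, satisfy $\BMO_X=\BMO_X^*$?
\end{que}

Finally, the proof of Theorem~\ref{thm:main} uses the geometry of cubes in an essential way, through the reflection of orthants in Lemma~\ref{lem:scale}.

\begin{que}
On which doubling metric measure spaces does a dichotomy like that of Theorem~\ref{thm:main} hold?
\end{que}

\end{document}
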